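\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Localizing invariants of triangulated categories]{Localizing invariants of well-generated algebraic triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Well-generated triangulated category, DG category, localizing invariant, continuous $K$-theory, gluing, tensor product}

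\begin{abstract}
Let $\alpha$ be an uncountable regular cardinal. We prove that every half-exact functor on $\alpha$-compactly generated DG categories is zero, even if one only allows functors whose right adjoint preserves sums. Thus no non-zero localizing invariant extends from Efimov's dualizable categories to Neeman's well-generated ones. For the $K$-theory of rings, the obstruction already appears among derived categories of Grothendieck categories.

We also construct, over any field, a non-zero well-generated DG category whose tensor square is zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic $K$-theory, Hochschild homology and their relatives are \emph{localizing invariants} of small DG categories: they turn Verdier quotients into distinguished triangles, see \cite{Keller} \cite{Universal} \cite{BGT}. By passing to compact objects, they become invariants of compactly generated categories.

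The natural setting for the localization theory of large triangulated categories is Neeman's class of \emph{well-generated} categories \cite{Neeman}. Porta \cite{Porta} described the algebraic ones in terms of DG categories, Tabuada \cite{Tabuada} organized them into Quillen model categories, and Lowen and Ramos Gonz\'alez \cite{LRG} studied their tensor product. In this paper we decide whether they have a $K$-theory, or any other localizing invariant.

The question depends on the choice of morphisms. If all sum-preserving functors are allowed, an Eilenberg swindle on $\bigoplus_{\N}\Id$ kills every invariant. One therefore restricts to \emph{strongly continuous} functors, those whose right adjoint also preserves sums. That swindle is then unavailable, and Efimov \cite{Efimov} proved that every localizing invariant extends uniquely to the \emph{dualizable} categories. These are the retracts, through sum-preserving functors, of compactly generated categories. They include Neeman's basic example of a well-generated category which is not compactly generated, the derived category of sheaves on a non-compact manifold. Efimov also observed that dualizable categories are not closed under extensions. This leaves open whether his invariants are defined on a larger class.

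We show that they are not defined on any class closed under extensions. Call a functor $H$ to abelian groups \emph{half-exact} if $H(A)\to H(B)\to H(C)$ is exact for every localization sequence $A\to B\to C$ of strongly continuous functors. No boundary maps and no compatibility with filtered colimits are required. Over any commutative ring $k$, we prove the following.
\begin{enumerate}
\item[-] Every half-exact functor on well-generated DG categories is zero. The same holds for $\alpha$-compactly generated DG categories, for each uncountable regular cardinal $\alpha$ (theorem~\ref{main}). In particular even $K_0$ has no half-exact extension.
\item[-] Every localizing invariant defined on the derived categories of Grothendieck categories vanishes on the derived category of every $k$-algebra (theorem~\ref{groth}).
\end{enumerate}

The proof of the first statement has two steps. An extension $A\to B\to C$ is described by a gluing functor $A\to C$. Among well-generated categories one can form infinite sums of gluing functors, and we use this to show that $H(B)\to H(C)$ is surjective for a large class of extensions. We then exhibit a quotient of the derived category of a quiver with three vertices for which surjectivity forces $H=0$.

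The last section shows that the tensor product also changes its nature beyond dualizable categories. Over a field we find $N\neq0$ with $N\otimes N=0$. We also show that the zero divisors are exactly the categories with no non-zero sum-preserving functor to $\D(k)$ (theorem~\ref{tensor}). We can prove one direction of this criterion only under Vop\v{e}nka's principle. All other results are unconditional.

Several tools are borrowed. The description of extensions by gluing functors is classical, see \cite[A.8]{HA}, and is used for dualizable categories in \cite{Efimov}. The cylinder in proposition~\ref{base} is modelled on the lax pullbacks of \cite{Tamme}. The quiver of section~\ref{vanishing} is Bondal's, see \cite{Kuznetsov}. Section~\ref{abelian} uses the algebraic Toeplitz extension, see \cite{CT}. Section~\ref{products} uses the familiar fact that iterated generalized limits do not commute. To our knowledge the three theorems are new.

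\section{Preliminaries}

We fix a commutative ring $k$. The letters $A,B,C,T$ stand for \emph{well-generated DG categories}, that is, pretriangulated DG categories over $k$ whose homotopy category is well-generated. They are considered up to quasi-equivalence, and may be viewed as presentable stable $k$-linear $\infty$-categories, see \cite{Porta} \cite{LRG} \cite{Cohn}. A \emph{functor} is a quasi-functor, and $\Hom$ is the complex of morphisms. Limits, colimits and tensor products of modules are derived.

An object $X$ is $\alpha$-compact if $\Hom(X,-)$ preserves $\alpha$-filtered colimits. A category is $\alpha$-compactly generated if a set of such objects generates it. These categories are the $\alpha$-continuous derived categories $\D_\alpha(-)$ of \cite{Porta} \cite{Tabuada}.

A functor $F$ is \emph{continuous} if it preserves sums. It then has a right adjoint $F^R$, and it is \emph{strongly continuous} if $F^R$ is continuous. A continuous functor with compactly generated source is strongly continuous if and only if it sends a set of compact generators to compact objects.

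\begin{definition}
A \emph{localization sequence} is a pair of strongly continuous functors
$$A\xrightarrow{\ i\ }B\xrightarrow{\ q\ }C$$
such that $i$ and $q^R$ are fully faithful and the essential image of $i$ is the kernel of $q$. We then call $B$ an \emph{extension} of $C$ by $A$.
\end{definition}

Such a sequence gives a triangle $ii^R\to\Id\to q^Rq$. If $B$ is compactly generated and $A$ is a localizing subcategory generated by compact objects of $B$, then $A\to B\to B/A$ is a localization sequence of compactly generated categories \cite{Neeman}.

We use the following properties of the tensor product over $k$, see \cite[4.8]{HA} \cite{LRG}. Its unit is $\D(k)$. The category $T\otimes B$ is generated by the objects $t\otimes b$, and it is $\alpha$-compactly generated if $T$ and $B$ are. The operation $T\otimes-$ acts on continuous functors and on their natural transformations, and it preserves triangles of functors. It therefore preserves the adjunctions $(i,i^R)$ and $(q,q^R)$, the full faithfulness of $i$ and $q^R$, the relation $qi=0$ and the triangle above. So it preserves localization sequences.

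\begin{definition}
Let $\mathcal W$ be a class of well-generated DG categories containing $0$. We make it a category whose morphisms are the isomorphism classes of strongly continuous functors.
\begin{enumerate}
\item[-] A functor $H$ from $\mathcal W$ to abelian groups is \emph{half-exact} if $H(A)\to H(B)\to H(C)$ is exact for each localization sequence in $\mathcal W$.
\item[-] A \emph{localizing invariant} on $\mathcal W$ is a functor $E$ to a triangulated category, together with distinguished triangles
$$E(A)\to E(B)\to E(C)\xrightarrow{\ \partial\ }E(A)[1]$$
which are natural in the localization sequence.
\end{enumerate}
\end{definition}

If $E$ is a localizing invariant, then the group of morphisms from any fixed object to $E(-)$ is a half-exact functor. For a half-exact functor $H$ we write $Fx$ instead of $H(F)(x)$. The sequence $0\to0\to0$ shows that $H(0)=0$, so zero functors induce zero maps.

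\begin{lemma}\label{add}
Let $F'\to F\to F''$ be a triangle of strongly continuous functors $C'\to C$ between compactly generated categories. Let $H$ be half-exact on a class containing $C'$, $C$ and the category $\Ar(C)$ of morphisms of $C$. Then $H(F)=H(F')+H(F'')$.
\end{lemma}

\begin{proof}
Let $s,t,\cone:\Ar(C)\to C$ be the source, the target and the cone. Put $j(c)=(0\to c)$ and $e(c)=(c\xrightarrow{1}c)$. All five functors are continuous and preserve compact objects. The pair $(j,s)$ is a localization sequence and $se=\Id$, so $H(\Ar(C))$ is generated by the images of $H(j)$ and $H(e)$. The maps $H(t)$ and $H(s)+H(\cone)$ agree on both images, hence they are equal. Now compose with the functor $C'\to\Ar(C)$ given by $F'\to F$.
\end{proof}

\section{Extensions and gluing functors}

\begin{definition}
Let $\mathcal X$ be the class of $\aleph_1$-compactly generated categories which are extensions of a compactly generated category by a compactly generated category.
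\end{definition}

This class contains all compactly generated categories. In this section $A$, $C$ and $C'$ are compactly generated. We call a functor $\Phi:A\to C$ \emph{admissible} if it preserves $\aleph_1$-filtered colimits. It need not be continuous.

\begin{definition}
For $\Phi$ admissible, let $\Gl(\Phi)$ be the comma DG category whose objects are the triples $(a,c,f)$ with $a\in A$, $c\in C$ and $f:c\to\Phi a$. Its complexes of morphisms are the homotopy pullbacks
\begin{equation}\label{hom}
\Hom\big((a,c,f),(a',c',f')\big)=\Hom(a,a')\times_{\Hom(c,\Phi a')}\Hom(c,c')\,.
\end{equation}
We put $i(a)=(a,0,0)$ and $q(a,c,f)=c$.
\end{definition}

\begin{lemma}\label{glue}
The category $\Gl(\Phi)$ belongs to $\mathcal X$, and $A\xrightarrow{i}\Gl(\Phi)\xrightarrow{q}C$ is a localization sequence.
\end{lemma}

\begin{proof}
By \eqref{hom}, colimits in $\Gl(\Phi)$ exist and are computed on the two components. The structure map of a colimit is the composite
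$$\operatorname{colim}c_\lambda\to\operatorname{colim}\Phi a_\lambda\to\Phi(\operatorname{colim}a_\lambda)\,.$$
The same formula gives $i^R(a,c,f)=a$ and $q^R(c)=(0,c,0)$. So the four functors $i,i^R,q,q^R$ are continuous, $i$ and $q^R$ are fully faithful, and the image of $i$ is the kernel of $q$.

The triangle $ia\to(a,c,f)\to q^Rc$ shows that $\Gl(\Phi)$ is generated by the objects $ia$ and $q^Rc$ with $a$ and $c$ compact. The former are compact. The latter corepresent $(a',c',f')\mapsto\Hom(c,\fib f')$, so they are $\aleph_1$-compact because $\Phi$ is admissible.
\end{proof}

\begin{lemma}\label{pull}
Let $F:C'\to C$ be strongly continuous. Then $F^R\Phi$ is admissible, and there is a strongly continuous functor $F_*:\Gl(F^R\Phi)\to\Gl(\Phi)$ with $F_*i=i$ and $qF_*=Fq$. If $F$ is fully faithful, then
$$\Gl(F^R\Phi)\xrightarrow{\ F_*\ }\Gl(\Phi)\longrightarrow C/C'$$
is a localization sequence.
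\end{lemma}

\begin{proof}
Since $F^R$ is continuous, $F^R\Phi$ is admissible. Let $F_*$ send $(a,c',c'\to F^R\Phi a)$ to $(a,Fc',Fc'\to\Phi a)$. By \eqref{hom} its right adjoint is $(a,c,f)\mapsto(a,F^Rc,F^Rf)$, which is continuous.

If $F$ is fully faithful, the unit of this adjunction is invertible. The image of $F_*$ then consists of the triples with $c$ in the image of $F$. This is the kernel of $\Gl(\Phi)\to C\to C/C'$. The right adjoint of the last functor is a composite of two continuous fully faithful functors.
\end{proof}

\begin{lemma}\label{rec}
Let $A\xrightarrow{i}B\xrightarrow{q}C$ be a localization sequence, and let $\rho$ be the right adjoint of $i^R$. If $\Phi=q\rho$ is admissible, then $B\simeq\Gl(\Phi)$, compatibly with $i$ and $q$.
\end{lemma}

\begin{proof}
The functor $\rho$ is fully faithful because $i$ is. Let $\eta:b\to\rho i^Rb$ be the unit, and send $b$ to $(i^Rb,qb,q\eta)$. In the other direction, send $(a,c,f)$ to $\rho a\times_{q^Rq\rho a}q^Rc$.

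Since $i^Rq^R=0$ and $qq^R=\Id$, the triple attached to this pullback is naturally $(a,c,f)$. Conversely, the fibre of $\eta$ is killed by $i^R$, so it lies in the image of $q^R$. Hence the square formed by $\eta$ and $q^Rq\eta$ is cartesian, and $b$ is naturally the pullback attached to its triple.
\end{proof}

\section{A lifting argument}

In this section $H$ is a half-exact functor on $\mathcal X$. The categories $A$, $C$, $C'$ are compactly generated and $\Phi:A\to C$ is admissible.

\begin{definition}
An element of $H(C)$ \emph{lifts along} $\Phi$ if it lies in the image of $H(\Gl(\Phi))\to H(C)$.
\end{definition}

These elements form a subgroup. Every element lifts along the zero functor, since $\Gl(0)=A\times C$.

\begin{proposition}\label{base}
Let $F:C'\to C$ be strongly continuous and $x\in H(C')$. Then $x$ lifts along $F^R\Phi$ if and only if $Fx$ lifts along $\Phi$.
\end{proposition}

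\begin{proof}
The direct implication follows from the equality $qF_*=Fq$ of lemma~\ref{pull}. For the converse, let $Fx=qz$ with $z\in H(\Gl(\Phi))$.

Suppose first that $F$ is fully faithful and has a strongly continuous left inverse. The image of $z$ in $H(C/C')$ is the image of $Fx$, which is zero. By lemma~\ref{pull} and half-exactness, $z=F_*z'$ for some $z'\in H(\Gl(F^R\Phi))$. Then $Fqz'=Fx$. Since $H(F)$ is injective, $qz'=x$.

For general $F$, let $Z$ be the DG category of triples $(c',c,g:Fc'\to c)$. It is compactly generated, and its compact objects are the triples with $c'$ and $c$ compact. Consider the strongly continuous functors
$$s(c',c,g)=c',\qquad t(c',c,g)=c,$$
$$j(c)=(0,c,0),\qquad e(c')=(c',Fc',1),\qquad n(c')=(c',0,0)\,.$$
We have $tj=\Id$, $te=F$ and $tn=0$. For $\Phi'=t^R\Phi$ this gives
$$j^R\Phi'=\Phi,\qquad e^R\Phi'=F^R\Phi,\qquad n^R\Phi'=0\,.$$
By the direct implication, applied to $j$ and to $n$, the elements $jFx$ and $nx$ lift along $\Phi'$. There is a triangle $jF\to e\to n$, so by lemma~\ref{add} the element $ex=jFx+nx$ lifts along $\Phi'$. Finally, $e$ is fully faithful and $se=\Id$. By the first case, $x$ lifts along $e^R\Phi'=F^R\Phi$.
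\end{proof}

We next place $\Phi$ and the zero functor in one family, parametrized by a projective line. Let $\Kr(C)$ be the DG category of Kronecker diagrams $(c_0,c_1,u,v)$, where $u,v:c_0\to c_1$ are morphisms of $C$. It is compactly generated. Define strongly continuous functors $P,P':C\to\Kr(C)$ by
$$P(c)=(c,c,1,0),\qquad P'(c)=(c,c,0,1)\,.$$
Let $\Psi=\bigoplus_{\N}\Phi$. Let $\sigma:\Psi\to\Psi$ be zero on the summand of index $0$, and send the summand of index $m>0$ identically to that of index $m-1$. Define
\begin{equation}\label{theta}
\Theta:A\longrightarrow\Kr(C),\qquad \Theta(a)=(\Psi a,\Psi a,1,\sigma)\,.
\end{equation}
This functor is admissible.

\begin{lemma}\label{pencil}
We have $P^R\Theta\simeq\Phi$, $P'^R\Theta=0$ and $H(P)=H(P')$.
\end{lemma}

\begin{proof}
The complex of morphisms from $P(c)$ to $(d_0,d_1,u,v)$ is the fibre of
$$\Hom(c,d_0)\oplus\Hom(c,d_1)\to\Hom(c,d_1)^{\oplus2},\qquad(f_0,f_1)\mapsto(uf_0-f_1,\,vf_0)\,.$$
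This fibre is $\Hom(c,\fib\,v)$. So $P^R$ is the fibre of $v$, and likewise $P'^R$ is the fibre of $u$. The fibre of $\sigma$ is $\Phi$ and that of the identity is $0$, which proves the first two claims.

Both $P$ and $P'$ are extensions of $c\mapsto(c,0,0,0)$ by $c\mapsto(0,c,0,0)$. The last claim follows from lemma~\ref{add}.
\end{proof}

\begin{theorem}\label{onto}
The map $H(\Gl(\Phi))\to H(C)$ is surjective.
\end{theorem}

\begin{proof}
Let $x\in H(C)$. It lifts along $0=P'^R\Theta$. By proposition~\ref{base}, the element $P'x=Px$ lifts along $\Theta$. By the same proposition, $x$ lifts along $P^R\Theta\simeq\Phi$.
\end{proof}

\section{Vanishing of half-exact functors}\label{vanishing}

\begin{definition}
Let $\Lambda$ be the $k$-linear category with three objects $P_1,P_2,P_3$, generated by morphisms
$$a,b:P_1\to P_2,\qquad a',b':P_2\to P_3,$$
subject to $a'b=0$ and $b'a=0$. We identify each $P_m$ with the right module that it represents. In this section we put
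$$B=\D(\Lambda),\qquad S=\cone(a+b)\oplus\cone(a'+b')\,.$$
We let $A\subset B$ be the localizing subcategory generated by $S$, and $C=B/A$.
\end{definition}

Since $S$ is compact, $A\xrightarrow{i}B\xrightarrow{q}C$ is a localization sequence of compactly generated categories.

\begin{lemma}\label{adm}
The gluing functor $q\rho$ of this sequence is admissible.
\end{lemma}

\begin{proof}
The modules of morphisms of $\Lambda$ are free of finite rank. Hence $\Hom(S,Y)$ is a perfect complex over $k$ for every compact $Y\in B$. Define compact objects by $Y_0=P_m$ and
$$Y_{n+1}=\cone\big(\Hom(S,Y_n)\otimes_kS\to Y_n\big)\,.$$
The functor $\Hom(S,-)$ sends each map $Y_n\to Y_{n+1}$ to zero, so $\operatorname{colim}Y_n$ is right orthogonal to $A$. The fibre of $P_m\to Y_n$ is a compact object of $A$. Thus $i^RP_m$ is the colimit of this sequence of fibres, and it is $\aleph_1$-compact in $A$.

We have $\Hom(P_m,\rho(-))=\Hom(i^RP_m,-)$, and the $P_m$ are compact generators. So $\rho$ preserves $\aleph_1$-filtered colimits, and so does $q\rho$.
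\end{proof}

\begin{proposition}\label{unit}
Every half-exact functor $H$ on $\mathcal X$ satisfies $H(\D(k))=0$.
\end{proposition}

\begin{proof}
Let $M_a$ be the left $\Lambda$-module with value $k$ at each object, on which $a,a'$ act by $1$ and $b,b'$ act by $0$. Define $M_b$ by exchanging the two letters. Tensoring with these modules gives strongly continuous functors $r_a,r_b:B\to\D(k)$. Each of the two modules has a filtration whose factors are the three modules with value $k$ at a single object. By lemma~\ref{add},
\begin{equation}\label{same}
H(r_a)=H(r_b)\,.
\end{equation}
Both functors invert $a+b$ and $a'+b'$. So $r_a=\bar r_aq$ and $r_b=\bar r_bq$, for continuous functors $\bar r_a,\bar r_b:C\to\D(k)$. These send the compact generators $qP_m$ to $k$, so they are strongly continuous.

In the homotopy category of $C$, consider the endomorphism $\pi=a(a+b)^{-1}$ of $qP_2$. Since $(a'+b')a=a'a=a'(a+b)$, we also have $\pi=(a'+b')^{-1}a'$. Therefore
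$$\pi(1-\pi)=(a'+b')^{-1}\,a'b\,(a+b)^{-1}=0\,.$$
The idempotent $\pi$ splits, because $C$ has countable sums. Its image $X$ is compact. As $\bar r_a(\pi)=1$ and $\bar r_b(\pi)=0$, we have $\bar r_aX\simeq k$ and $\bar r_bX=0$. So the strongly continuous functor $J=-\otimes_kX:\D(k)\to C$ satisfies $\bar r_aJ\simeq\Id$ and $\bar r_bJ=0$.

Let $x\in H(\D(k))$. By lemmas~\ref{rec} and~\ref{adm} and theorem~\ref{onto}, there is $z\in H(B)$ with $qz=Jx$. Using \eqref{same}, we obtain
$$x=\bar r_aJx=r_az=r_bz=\bar r_bJx=0\,.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a half-exact functor on a class $\mathcal W$.
\begin{enumerate}
\item If $\mathcal W$ is the class of all well-generated DG categories, then $H=0$.
\item If $\mathcal W$ is the class of $\alpha$-compactly generated DG categories, for an uncountable regular cardinal $\alpha$, then $H=0$.
\item If $\mathcal W$ contains $\mathcal X$, then $H$ vanishes on all compactly generated categories.
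\item If $\mathcal W$ contains all extensions of a dualizable category by a dualizable category, then $H$ vanishes on all dualizable categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $T\otimes B'$ lies in $\mathcal W$ for every $B'\in\mathcal X$. Since $T\otimes-$ preserves strongly continuous functors and localization sequences, $H(T\otimes-)$ is half-exact on $\mathcal X$. By proposition~\ref{unit}, $H(T)=H(T\otimes\D(k))=0$.

In case (1) the assumption holds for every $T$. In case (2) it holds for every $T\in\mathcal W$, because the members of $\mathcal X$ are $\aleph_1$-compactly generated, hence $\alpha$-compactly generated. If $T$ is compactly generated, then $T\otimes-$ maps $\mathcal X$ to itself, which gives (3). If $T$ is dualizable, so is its tensor product with any compactly generated category, which gives (4).
\end{proof}

\begin{corollary}
The four statements also hold for localizing invariants. In particular, no non-zero localizing invariant of small DG categories extends to a class which contains the compactly generated categories and is closed under extensions.
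\end{corollary}

\begin{proof}
Apply the theorem to the group of morphisms from $E(T)$ to $E(-)$. It shows that the identity of $E(T)$ is zero.
\end{proof}

\begin{remark}
The hypotheses are needed. For $\alpha=\aleph_0$, and for dualizable categories, $K$-theory is a non-zero localizing invariant when $k\neq0$ \cite{Efimov}. On all well-generated categories, the Grothendieck group of the compact objects is a non-zero functor which is additive on triangles of strongly continuous functors. So the vanishing comes from localization, and does not follow from additivity alone.
\end{remark}

\section{Derived categories of Grothendieck categories}\label{abelian}

One could hope to avoid theorem~\ref{main} by keeping only the well-generated categories which come from abelian ones. We now show that the $K$-theory of rings does not extend to this class either.

Let $R$ and $L$ be $k$-algebras. Let $\theta:\Mod R\to\Mod L$ be an exact $k$-linear functor which preserves $\aleph_1$-filtered colimits. Let $\mathcal G(\theta)$ be the ordinary category of triples $(V,M,f:M\to\theta V)$, where $V$ is an $R$-module and $M$ is an $L$-module. Kernels and colimits in $\mathcal G(\theta)$ are computed on the components, and the triples with countably presented components generate. So it is a Grothendieck category. We also write $\theta$ for the induced functor on derived categories. It is admissible in the cases used below, where it is built from sums, countable products and cones.

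\begin{lemma}\label{derived}
If $\theta$ is admissible, then $\D(\mathcal G(\theta))\simeq\Gl(\theta)$.
\end{lemma}

\begin{proof}
The formulas of lemma~\ref{glue} define exact functors $i,i^R,q,q^R$ between the abelian categories. They preserve sums and fit in an exact sequence $0\to ii^R\to\Id\to q^Rq\to0$. The functor $i^R$ has the exact right adjoint $\rho(V)=(V,\theta V,1)$. Adjunctions between exact functors pass to derived categories. We obtain a localization sequence $\D(R)\to\D(\mathcal G(\theta))\to\D(L)$ with gluing functor $q\rho=\theta$, and lemma~\ref{rec} applies.
\end{proof}

\begin{theorem}\label{groth}
Let $E$ be a localizing invariant on the class of derived categories of $k$-linear Grothendieck categories. Then $E(\D(R))=0$ for every $k$-algebra $R$.
\end{theorem}

\begin{proof}
Let $L=R[t,t^{-1}]$ and $\varphi(V)=V^{\N}/V^{(\N)}$, where $t$ acts through the shift $\tau(x_0,x_1,\dots)=(x_1,x_2,\dots)$. Consider the sequence
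$$\D(R)\xrightarrow{\ i\ }\Gl(\varphi)\xrightarrow{\ q\ }\D(L)\,.$$
We show that $E(i)$ is both a monomorphism and zero.

Define $\Theta$ by \eqref{theta}, with $\Phi=\varphi$. It is induced by an exact functor from $R$-modules to modules over the Kronecker algebra of $L$. By lemma~\ref{derived}, $E$ is defined on $\Gl(\varphi)$, $\Gl(\Theta)$ and $\Gl(0)$. Write $\partial_\varphi$, $\partial_\Theta$ and $\partial_0$ for the corresponding boundary maps. The category of morphisms of the derived category of an algebra is again the derived category of an algebra. So lemma~\ref{add} applies to $E$ for functors between such categories, and $E(P)=E(P')$ as in lemma~\ref{pencil}. Naturality for the morphisms $P_*$ and $P'_*$ of lemma~\ref{pull} gives
$$\partial_\varphi=\partial_\Theta\circ E(P)=\partial_\Theta\circ E(P')=\partial_0=0\,.$$
Hence $E(i)$ is a monomorphism.

Next define $U:\mathcal G(\varphi)\to\Mod R$ by $U(V,M,f)=V^{\N}\times_{\varphi V}M$. The exact sequence $0\to V^{(\N)}\to U(V,M,f)\to M\to0$ shows that $U$ is exact and preserves sums. It has the exact left adjoint
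$$W(V)=\big(V^{(\N)},\,V[t,t^{-1}],\,w\big)\,.$$
Here $w$ is the $L$-linear map sending $v\in V$ to the class of the sequence whose $n$-th term is $v$ placed in the $n$-th summand. So $W$ induces a strongly continuous functor $\D(R)\to\Gl(\varphi)$.

The map $(x,m)\mapsto((\tau x,tm),x_0)$ is an isomorphism $U\simeq U\oplus i^R$. Passing to left adjoints, $W\simeq W\oplus i$. The functor $W\oplus i$ is the composite of the diagonal $\D(R)\to\D(R\times R)$ with $(V,V')\mapsto WV\oplus iV'$. Lemma~\ref{add}, applied to the diagonal, gives $E(W)=E(W)+E(i)$. Hence $E(i)=0$.
\end{proof}

\section{Tensor products of well-generated DG categories}\label{products}

In this section $k$ is a field.

\begin{definition}
For an uncountable regular cardinal $\alpha$, let $\mathcal B_\alpha\subset\D(k)$ be the closure of $k$ under shifts, cones and $\alpha$-small products. We put
$$N_\alpha=\D_\alpha(\mathcal B_\alpha^{op})\,.$$
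\end{definition}

The Yoneda functor $y:\mathcal B_\alpha^{op}\to N_\alpha$ is fully faithful, it preserves $\alpha$-small sums, and its image generates \cite{Porta}. So $N_\alpha$ is generated by the non-zero object $d=y(k)$. For complexes $V$ of dimension less than $\alpha$, with dual $V^*$, the natural map
\begin{equation}\label{dual}
V\otimes_kd\longrightarrow y(V^*)
\end{equation}
is invertible. Indeed, this holds for $V=k$, and both sides preserve shifts and $\alpha$-small sums.

We will use the following result of Casacuberta, Guti\'errez and Rosick\'y \cite{CGR}. Under Vop\v{e}nka's principle, every colocalizing subcategory of the homotopy category of a stable combinatorial model category is reflective.

\begin{theorem}\label{tensor}
Let $T$ be a well-generated DG category over a field $k$.
\begin{enumerate}
\item We have $N_\alpha\neq0$ and $N_\alpha\otimes N_\alpha=0$.
\item If there is a non-zero continuous functor $T\to\D(k)$, then $T\otimes T'\neq0$ for every $T'\neq0$.
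\item Assume Vop\v{e}nka's principle. If there is no such functor, then $T\otimes N_\alpha=0$ for all sufficiently large $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a linear form $k^{\N}\to k$ which vanishes on $k^{(\N)}$ and sends $(1,1,\dots)$ to $1$. Under $y$ it gives a morphism $m:d\to\bigoplus_{\N}d$. In the homotopy category, $p_nm=0$ for each projection $p_n$, and $\nabla m=1$ for the codiagonal $\nabla$.

The object $g=d\otimes d$ generates $N_\alpha\otimes N_\alpha$. Consider
$$g\xrightarrow{\ m\otimes m\ }\bigoplus_{(r,s)\in\N^2}g\xrightarrow{\ \chi\ }g\,,$$
where $\chi$ is the identity on the summands with $r<s$ and zero on the others. For fixed $r$, the restriction of $\chi$ is $1\otimes(\nabla-\sum_{s\le r}p_s)$. Hence $\chi(1\otimes m)=\nabla\otimes1$, and $\chi(m\otimes m)=1$. For fixed $s$, the restriction of $\chi$ is $(\sum_{r<s}p_r)\otimes1$. Hence $\chi(m\otimes1)=0$, and $\chi(m\otimes m)=0$. So $g=0$.

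(2) Let $F:T\to\D(k)$ be continuous with $Ft\neq0$, and let $t'\in T'$ be non-zero. Then $F\otimes T'$ sends $t\otimes t'$ to $Ft\otimes_kt'$. This object has a shift of $t'$ as a direct summand, so it is non-zero.

(3) By \cite{Porta}, $T$ is the quotient of $\D(\mathcal A)$, for a small DG category $\mathcal A$, by the localizing subcategory generated by a set $\Sigma$ of right modules. Let $Y$ be a left module with $s\otimes_{\mathcal A}Y=0$ for all $s\in\Sigma$. Then $-\otimes_{\mathcal A}Y$ induces a continuous functor $T\to\D(k)$, so $Y=0$.

Since $\Hom(Y,s^*)=(s\otimes_{\mathcal A}Y)^*$, the colocalizing subcategory of $\D(\mathcal A^{op})$ generated by the duals $s^*$ has zero left orthogonal. It is reflective by \cite{CGR}, so it is all of $\D(\mathcal A^{op})$. On the other hand, it is the union of the subcategories $\mathcal C_\alpha$, where $\mathcal C_\alpha$ is the closure of the $s^*$ under shifts, cones and $\alpha$-small products.

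Take $\alpha$ so large that $h^*\in\mathcal C_\alpha$ for every representable module $h$, and that all values of the modules $h$ and $s\in\Sigma$ have dimension less than $\alpha$. The modules in $\mathcal C_\alpha$ take their values in $\mathcal B_\alpha$. Composing them with $y$ gives a functor
$$\mathcal C_\alpha^{op}\longrightarrow\mathsf{Fun}(\mathcal A^{op},N_\alpha)\simeq\D(\mathcal A)\otimes N_\alpha$$
which preserves triangles and $\alpha$-small sums. By \eqref{dual} it sends $s^*$ to $s\otimes d$ and $h^*$ to $h\otimes d$. So each $h\otimes d$ lies in the localizing subcategory generated by the objects $s\otimes d$, and its image in $T\otimes N_\alpha$ is zero. These images generate $T\otimes N_\alpha$, which is therefore zero.
\end{proof}

\end{document}
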